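\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Domains with small holes]{The eigenvalues of the Laplacian on domains with small holes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove a shrinking copy $tK$ of a compact set from a domain in $\R^d$, $d\ge2$, and follow the real-analytic eigenvalue branches of the Laplacian. We prove that all branches converge as $t\to0$ if and only if $K$ encloses no cavity. The proof allows mixed boundary conditions and applies to general conical degenerations. This extends a theorem of Hillairet and Judge on planar slits. In odd dimensions, the branches are even analytic at $t=0$. As an application, almost every translation surface of genus at least two has simple spectrum.
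\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectrum of a domain with a shrinking hole. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain containing the origin, and let $K\subset\R^d$ be compact. For small $t>0$, consider the Laplacian on $\Omega\setminus tK$ with Dirichlet, Neumann or mixed boundary conditions, those on $tK$ being obtained from a fixed condition on $K$ by dilation. We assume only that the form domain embeds compactly in $L^2$. With the Dirichlet condition this holds for every $K$. For $t>0$ the eigenvalues are organized into real-analytic branches, and our main result describes their limits.

\begin{thm}\label{Main}
If $\R^d\setminus K$ is connected, then every real-analytic eigenvalue branch $E_t$ of $\Omega\setminus tK$ converges to an eigenvalue of $\Omega$ as $t\to0$.
\end{thm}

The hypothesis is necessary. Each eigenvalue $\mu>0$ of a bounded component of $\R^d\setminus K$ gives a divergent branch $\mu/t^2$. These branches split off, and the theorem applies to all of the others.

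Hillairet and Judge \cite{HJ10} proved Theorem \ref{Main} when $d=2$, $K$ is a segment, and the condition on $K$ is purely Dirichlet or purely Neumann. Their proof separates variables in elliptical coordinates. They point out that it does not cover a slit with a different condition on each side. We know of no later extension of their theorem.

Much more is known about the $k^{\rm th}$ eigenvalue for fixed $k$; see, for example, \cite{RT,Oza,ALM,FLO}. Such results do not imply Theorem \ref{Main}, because a branch might cross infinitely many others on its way to infinity. This is a particular concern when $K$ traps billiard trajectories, since there are then very accurate quasimodes with energies of order $t^{-2}$.

Once a branch is known to be bounded, one can ask how much of its analyticity survives at $t=0$.

\begin{thm}\label{Endpoint}
In the setting of Theorem \ref{Main}, exactly $m$ branches converge to each eigenvalue of $\Omega$ of multiplicity $m$. For small $t$ they are the roots of a monic polynomial whose coefficients are convergent power series in $t$, $t^2\log t$ and $1/\log t$. Moreover:
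\begin{enumerate}
\item[(a)] For each branch there is a $k$ such that the branch equals the $k^{\rm th}$ eigenvalue for all small $t$.
\item[(b)] If $d$ is odd, then every branch extends real-analytically across $t=0$.
\end{enumerate}
\end{thm}

Part (b) fails in every even dimension (Remark \ref{Even}). Convergent representations of this kind were obtained by Lanza de Cristoforis for regular holes, in the case of simple Neumann eigenvalues \cite{LdC12} and of symmetric functions of Steklov eigenvalues \cite{LdC21}.

Theorem \ref{Main} is a special case of Theorem \ref{Limit}, which treats conical degenerations and gives a rate that is uniform in the branch. It covers curved slits, notches in the boundary, and thin tubes about submanifolds. It also covers the collapse of a saddle connection between two zeros of a translation surface \cite{EMZ}, the type of degeneration that motivated \cite{HJ10}. Limits of branches under other degenerations were found by Wolpert \cite{Wol} for pinched hyperbolic surfaces, and by Judge \cite{Jud} for warped products with complete limits. For conical degeneration in other spectral problems, see \cite{She}.

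From \cite{Wol,Jud,HJ10} we take the plan of first bounding $t^2E_t$ and then improving the bound by means of the variational formula. The principle that non-concentration of eigenfunctions controls branches is developed in \cite{Hil}. Our estimates, however, use no information about the shape of the hole. A radial multiplier of Rellich--Morawetz type shows that $h=t\sqrt{1+E_t}$ is bounded. The exterior of $K$ has no square-integrable eigenfunctions, and this keeps the eigenfunction from concentrating at the hole while $h$ stays away from zero. Hence $h\to0$. Finally, a duality argument gives $|t\,\partial_t\log(1+E_t)|\le C/\log^2h$, which is integrable against $dt/t$.

We give two applications. The first uses a slit whose sides are reglued by an interval exchange.

\begin{thm}\label{Translation}
In every stratum of translation surfaces of genus at least two, almost every surface has simple Laplace spectrum.
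\end{thm}

The second removes the restriction on the boundary conditions in the theorem of \cite{HJ10} on multiply connected polygons.

\begin{thm}\label{Polygons}
Fix $n_0\ge4$ and $n_1,\dots,n_k\ge3$. For each assignment of Dirichlet and Neumann conditions to the edges, almost every $n_0$-gon with polygonal holes having $n_1,\dots,n_k$ vertices has simple spectrum.
\end{thm}

The paper is arranged as follows. In \S\ref{Problem} we define the general eigenvalue problem, and in \S\ref{Bounded} we treat bounded eigenvalues. In \S\ref{Variation} we derive two inequalities for $\partial_tE_t$. The non-concentration estimates are proved in \S\ref{Estimates}. We prove Theorem \ref{Main} in \S\ref{Limits}, Theorem \ref{Endpoint} in \S\ref{AtZero}, and the applications in \S\ref{Simplicity}. An appendix records bounds for Bessel series.

\section{The eigenvalue problem on a perforated domain}\label{Problem}

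Manifolds are smooth, Riemannian and without boundary, but they may be incomplete or disconnected. The space $H^1$ consists of the real $L^2$ functions with gradient in $L^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\B$ for the open unit ball in $\R^d$.

\subsection{Conical degenerations}
Let $Y$ be a manifold of dimension $d-1\ge1$, and give $(0,\infty)\times Y$ the cone metric $dr^2+r^2g_Y$. Let $S$ be a closed manifold. In Theorem \ref{Main}, $Y$ is the unit sphere and $S$ is a point. We fix two further manifolds.
\begin{itemize}
\item The \emph{model} $Z$ contains $[1,\infty)\times Y$ as a closed subset with frontier $\{1\}\times Y$. We assume that every component of $Z$ meets this subset, and we denote the complement of the subset by $Z_1$. The radial variable on $Z$ is called $\rho$ and is set equal to $1$ on $Z_1$. For $R>1$, let $Z_R=\{\rho<R\}$.
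\item The \emph{limit} $M_0$ contains the Riemannian product $(0,1]\times Y\times S$ as a closed subset with frontier $\{1\}\times Y\times S$. The complement $M_\ext$ is the \emph{exterior}.
\end{itemize}

For $0<t\le t_0\le1/4$, define $M_t$ by replacing $\{r<t\}\subset M_0$ with the \emph{core} $Z_1\times S$, equipped with the metric $t^2g_Z+g_S$. The region $[t,1]\times Y\times S$ is the \emph{neck}. We set $r=t$ on the core and $r=1$ on the exterior. Thus $\{r<1\}\subset M_t$ is identified with $Z_{1/t}\times S$, and $r=t\rho$ there.

\subsection{The eigenvalue problem}
Boundary conditions are specified by closed subspaces
\[
V_Y\subset H^1(Y),\qquad V_\core\subset H^1(Z_1),\qquad V_\ext\subset H^1(M_\ext).
\]
We require that each embed compactly in $L^2$, and that they contain the restrictions of $C_c^\infty(Y)$, $C_c^\infty(Z)$ and $C_c^\infty(M_0)$, respectively. Let $V_t$ consist of those $u\in H^1(M_t)$ that lie in $V_\core$ on almost every slice $Z_1\times\{s\}$, in $V_Y$ on almost every slice $\{r\}\times Y\times\{s\}$ of the neck, and in $V_\ext$ on the exterior. The same rule defines $V_0\subset H^1(M_0)$ and $V_Z\subset H^1(Z)$.

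The space $V_t$ is preserved by multiplication by Lipschitz functions of $r$. For $t>0$ it embeds compactly in $L^2$, as one sees by expanding in product eigenfunctions on the core and on the neck.

We study the eigenvalues $\lambda_1(t)\le\lambda_2(t)\le\cdots$ of $q_t$ with respect to $N_t$ on $V_t$, where
\[
q_t(u)=\int_{M_t}\langle A\nabla u,\nabla u\rangle,\qquad N_t(u)=\int_{M_t}a\,u^2 .
\]
Here $A$ is a symmetric endomorphism field and $a$ is a function. They allow for metrics that are not exactly conical. Identify the tangent spaces for different $r$ and $t$ by rescaling the $Y$ and $Z$ directions isometrically. On the neck, $A$ and $a$ then become functions of $(t,r)$ with values in the bounded measurable fields on $Y\times S$. On the core and the exterior, they become functions of $t$.

\begin{ass}
These functions are real-analytic in the supremum norm for $t\in[0,t_0]$ and $r\in[0,1]$, and are uniformly positive. We have $A=I$ and $a=1$ on the core at $t=0$, and on the neck at $t=r=0$.
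\end{ass}

In particular,
\begin{equation}\label{Close}
|A-I|+|a-1|\le Cr\qquad\text{on the core and the neck.}
\end{equation}

\subsection{Examples}
For Theorem \ref{Main}, rescale so that $K\subset\B$ and $\overline\B\subset\Omega$. Take $Z=\R^d\setminus K$, $M_0=\Omega\setminus\{0\}$, $A=I$ and $a=1$. A point is removable for $H^1$, so $q_0$ has the spectrum of $\Omega$. The space $V_\core$ may prescribe different conditions on the two sides of a slit, or may glue parts of $\partial K$ together.

Nonconstant coefficients give holes in real-analytic Riemannian manifolds and, after straightening, shrinking analytic arcs. If $S\subset\R^{n}$ is a closed submanifold of codimension $d$ with an orthonormal normal frame, then tubular coordinates give the shrinking tube with cross-section $tK$. If $Y$ is an arc, one obtains notches at a corner or a straight edge. The surgeries of \cite{EMZ} that create saddle connections between distinct zeros correspond to $Y$ being a union of circles.

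\section{Compactness at bounded energy}\label{Bounded}

The results of this section are standard in spirit; compare \cite{RT} and \cite[\S3]{HJ10}.

\begin{prop}\label{Compact}
Let $t_n\to0$, and let $u_n\in V_{t_n}$ be bounded in $H^1$. A subsequence converges to some $u\in V_0$, weakly in $H^1$ and strongly in $L^2$ on each set $\{r>\delta\}$. Along this subsequence, $N_{t_n}(u_n)\to N_0(u)$ and $q_0(u)\le\liminf q_{t_n}(u_n)$. If the $u_n$ are normalized eigenfunctions, then so is $u$. Finally, $\lambda_k(t)\to\lambda_k(0)$ for each $k$.
\end{prop}

\begin{proof}
The first two claims follow from the compact embeddings, a diagonal argument, and Lemma \ref{Mass}(a) below. That lemma also shows that $q_0$ has discrete spectrum. By Lemma \ref{Mass}(b), the eigenvalue equation passes to the limit, and the minimax principle gives $\limsup\lambda_k(t)\le\lambda_k(0)$. The first $k$ eigenfunctions therefore subconverge to an orthonormal family of eigenfunctions, and so $\lambda_k(0)\le\liminf\lambda_k(t)$.
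\end{proof}

\begin{lem}\label{Mass}
\emph{(a)} If $0\le2t\le\delta\le1/2$ and $u\in V_t$, then $\int_{r<\delta}u^2\le C\delta\|u\|_{H^1}^2$.

\emph{(b)} The functions that vanish for small $r$ are dense in $V_0$.
\end{lem}

\begin{proof}
For $t\le r\le1/2$, the one-dimensional Sobolev inequality gives
\[
\|u(r)\|^2_{L^2(Y\times S)}\le C\int_r^1\!\int_{Y\times S}\big(u^2+(\partial_ru)^2\big)\le Cr^{1-d}\|u\|^2_{H^1}.
\]
Integrating against $r^{d-1}dr$ bounds the contribution of the neck. Each component of $Z_2$ meets $Z_2\setminus Z_1$, so compactness gives
\[
\|v\|_{L^2(Z_1)}\le C\big(\|\nabla v\|_{L^2(Z_2)}+\|v\|_{L^2(Z_2\setminus Z_1)}\big),\qquad v\in V_Z.
\]
After rescaling, this bounds the contribution of the core and proves (a).

Since $d\ge2$, Hardy's inequality in $r$ shows that $u/(r\log r)$ is square-integrable on $\{r<1/2\}$ for each $u\in V_0$. Let $\chi_\delta$ equal $0$ for $r\le\delta^2$ and $1$ for $r\ge\delta$, and let it be affine in $\log r$ in between. Then $|\nabla\chi_\delta|\le2/|r\log r|$, and so $\chi_\delta u\to u$ in $H^1$.
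\end{proof}

\section{Analyticity and variational inequalities}\label{Variation}

\subsection{Eigenbranches}
Reparametrize the neck affinely by $[0,1]$. Then $V_t$ is independent of $t>0$, and $q_t$ and $N_t$ are analytic families of forms. By analytic perturbation theory \cite[\S\S VII.4, VII.6]{Kato}, applied as in \cite[\S4]{HJ10}, there is a countable system of real-analytic \emph{eigenbranches} $t\mapsto(\psi_t,E_t)$ on $(0,t_0]$ whose eigenfunctions form an $N_t$-orthonormal basis for each $t$. Any real-analytic selection of eigenvalues agrees with one of these at uncountably many points, and hence identically.

For a normalized eigenfunction $\psi\in V_t$ with eigenvalue $E$, set
\[
h=t\sqrt{1+E},\qquad \kappa=\int_{r<2t}\Big(\frac{|\nabla\psi|^2}{1+E}+\psi^2\Big),\qquad \mathcal E=\langle A\nabla\psi,\nabla\psi\rangle .
\]
A dot denotes $\partial_t$. Constants do not depend on the eigenfunction or the branch.

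\subsection{The variational formula}
Let $f\in C^1[t,1]$ satisfy $f(t)=t$ and $f(1)=0$. On the neck, let $B$ be the endomorphism equal to $f'$ in the radial direction, $f/r$ along $Y$, and $0$ along $S$. On the core, let $B$ be the projection onto $TZ$. On the exterior, let $B=0$.

\begin{prop}\label{Formula}
Along an eigenbranch,
\[
t\dot E=-2\int\langle AB\nabla\psi,\nabla\psi\rangle+\int\tr B\,(\mathcal E-Ea\psi^2)+\mathcal R,
\]
where $|\mathcal R|\le C\int(t+|f(r)|)(\mathcal E+Ea\psi^2)$ and $C$ does not depend on $f$.
\end{prop}

\begin{proof}
Let $t'=(1+\epsilon)t$. Identify $M_t$ with $M_{t'}$ by $r\mapsto r+\epsilon f(r)$ on the neck and by the identity elsewhere. This identifies $V_t$ with $V_{t'}$, and $\psi_{t'}\to\psi_t$ in $H^1$ as $\epsilon\to0$. For the polarized forms, the two eigenvalue equations give
\[
(E_{t'}-E_t)N_{t'}(\psi_{t'},\psi_t)=\big(q_{t'}-q_t-E_t(N_{t'}-N_t)\big)(\psi_{t'},\psi_t).
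\]
Up to $O(\epsilon^2)$, gradients are multiplied by $I-\epsilon B$ and the measure by $1+\epsilon\tr B$. The coefficients $A$ and $a$ change by $O(\epsilon(t+|f|))$. Divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\subsection{Localization and an a priori bound}
We apply the formula with two choices of $f$.

\begin{coro}\label{Local}
Along an eigenbranch, $|t\,\partial_t\log(1+E)|\le C(\kappa+t)$.
\end{coro}

\begin{proof}
Take $f=t(2-r/t)_+^2$. Then $|f|\le t$, and $B$ is bounded and vanishes for $r\ge2t$.
\end{proof}

\begin{coro}\label{APriori}
Along each eigenbranch, $h$ is bounded on $(0,t_0]$.
\end{coro}

\begin{proof}
If $\beta$ is a Lipschitz function of $r$, then testing the eigenvalue equation with $\beta\psi$ gives
\begin{equation}\label{Equi}
\Big|\int\beta\,(\mathcal E-Ea\psi^2)\Big|\le C\,\mathrm{Lip}(\beta)\sqrt E .
\end{equation}
Let $L\ge2$ be a constant to be chosen, and let $t\le1/L$. Take $f=r\varphi$, where $\varphi=(1-L(r-t))_+^2$. The function $\beta=d\cdot\varphi+r\varphi'$ is Lipschitz uniformly in $t$. It equals $\tr B$ except on the core, where the two differ by $2Lt$. By \eqref{Equi}, the trace term in Proposition \ref{Formula} is $O(tE+\sqrt E)$. Also by \eqref{Equi}, we have $\int fEa\psi^2=\int f\mathcal E+O(\sqrt E)$.

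The symmetric endomorphism $B-\varphi I$ is nonpositive, has norm at most $4$, and vanishes where $\varphi=0$. By \eqref{Close}, it follows that $\langle AB\nabla\psi,\nabla\psi\rangle\le(\varphi+Cr)\mathcal E$ with $C$ independent of $L$. Since $f\le r$, we obtain
\[
t\dot E\ge-2\int_{\varphi>0}(\varphi+C_1r)\,\mathcal E-C_L(tE+\sqrt E),
\]
where $C_1$ is independent of $L$. Fix $L\ge C_1$. Where $\varphi>0$, we have
\[
\varphi+C_1r\le1-L(r-t)+C_1r\le1+C_1t .
\]
Thus $t\dot E\ge-2E-C(tE+\sqrt E)$. Since $h\dot h=t(1+E)+t^2\dot E/2$, this gives $\dot h\ge-C(1+h)$. Therefore $e^{Ct}(1+h)$ is nondecreasing for small $t$.
\end{proof}

\section{The model problem and non-concentration estimates}\label{Estimates}

This section shows that eigenfunctions do not concentrate on the scale of the hole.

\begin{thm}\label{NonCon}
\emph{(a)} Every normalized eigenfunction with $h\le1/2$ satisfies $\kappa\le C/\log^2h$.

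\emph{(b)} For each $h_1>0$, we have $h^2\kappa\to0$ as $t\to0$, uniformly over the normalized eigenfunctions with $h\le h_1$.
\end{thm}

\subsection{Reduction to the model}
Let $S_t=(S,t^{-2}g_S)$ and $\widehat Z=Z\times S_t$. Let $\widehat V$ consist of the functions in $H^1(\widehat Z)$ that lie in $V_Z$ on almost every slice. Put
\[
\langle u,v\rangle_h=\int_{\rho<2}\big(\langle\nabla u,\nabla v\rangle+h^2uv\big),\qquad |u|_h^2=\langle u,u\rangle_h .
\]
We use the same notation on $Z$. The constants in the next two lemmas do not depend on $t$.

\begin{lem}\label{Finite}
Given $\Lambda,\epsilon>0$, there exists $C$ such that for $u\in\widehat V$ and $0\le\lambda\le\Lambda$,
\[
|u|_1^2\le\epsilon\|u\|_{H^1}^2+C\delta^2,\qquad\text{where}\quad
\delta=\sup_{v\in\widehat V,\ \|v\|_{H^1}=1}\big|(\nabla u,\nabla v)-\lambda(u,v)\big| .
\]
\end{lem}

\begin{lem}\label{Low}
Let $0<h\le1/2$, and let $u\in\widehat V$ satisfy $|u|_h=1$. Let $z\in\widehat V$ be the solution of
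\begin{equation}\label{Dual}
(\nabla z,\nabla v)+h^2(z,v)=\langle u,v\rangle_h\qquad\text{for all }v\in\widehat V.
\end{equation}
Then $\|z\|+\|\rho\nabla z\|\le C/(h|\log h|)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{NonCon}, given the lemmas]
Dilate $\{r<1\}$ by $1/t$ to obtain $\{\rho<1/t\}\subset\widehat Z$. Let $w$ be the image of $\psi$ under the corresponding $L^2$ isometry. Then $\|w\|\le C$, $\|\nabla w\|\le Ch$ and $|w|_h^2=h^2\kappa$. The rescaled eigenvalue is $\lambda=t^2E\le h^2$.

Let $\chi$ be a cutoff function of $\rho$ that equals $1$ for $\rho\le2$ and is supported in $\rho<1/t$. Put $u=\chi w$. For $v\in\widehat V$, testing the eigenvalue equation with $\chi v$ gives
\begin{equation}\label{Error}
\begin{split}
(\nabla u,\nabla v)-\lambda(u,v)={}&\int\langle\nabla\chi,\,w\nabla v-v\nabla w\rangle\\
&+\int\langle(I-A)\nabla w,\nabla(\chi v)\rangle-\lambda\int(1-a)\chi wv .
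\end{split}
\end{equation}
By \eqref{Close}, we have $|I-A|+|1-a|\le Ct\rho$.

To prove (b), let $\chi$ pass from $1$ to $0$ in the region $\frac12\le\sqrt t\,\rho\le1$. Then $\|u\|_{H^1}\le C$, and \eqref{Error} gives $\delta\le C\sqrt t$, with constants depending on $h_1$. Lemma \ref{Finite} shows that $|u|_1\to0$, and (b) follows.

To prove (a), let $\chi$ pass from $1$ to $0$ in the region $\frac12\le t\rho<1$. Then $|\nabla\chi|\le Ct$, $|\nabla\chi|\le Ct^2\rho$ and $\rho|\nabla\chi|\le C$. Since $t\le h$, equation \eqref{Error} gives
\[
\big|(\nabla u,\nabla v)+h^2(u,v)\big|\le Ch^2\big(\|v\|+\|\rho\nabla v\|\big).
\]
We may assume that $|u|_h\neq0$. Take $v=z$, where $z$ is given by Lemma \ref{Low} applied to $u/|u|_h$. The left side is then $|u|_h=h\sqrt\kappa$, and the right side is at most $Ch/|\log h|$.
\end{proof}

\subsection{The estimate at bounded frequency}
Let $\phi_j$ be an orthonormal basis of eigenfunctions of the Dirichlet integral on $V_Y$, with eigenvalues $\gamma_j$. Set $\nu_j=((d/2-1)^2+\gamma_j)^{1/2}$. The following is the classical argument of Rellich \cite{Rel}.

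\begin{lem}\label{NoEigen}
If $u\in V_Z$ and $\lambda\in\R$ satisfy $(\nabla u,\nabla v)=\lambda(u,v)$ for all $v\in V_Z$, then $u=0$.
\end{lem}

\begin{proof}
If $\lambda\le0$, then $u$ is locally constant. Each component of $Z$ has infinite volume, so $u=0$. If $\lambda>0$, then for $\rho>1$ the coefficient of $\phi_j$ in $\rho^{(d-1)/2}u$ is an $L^2(d\rho)$ solution of
\[
y''+\big(\lambda-(\nu_j^2-\tfrac14)\rho^{-2}\big)y=0 .
\]
Each nonzero solution is asymptotic to a nonzero sinusoid. Hence $u=0$ for $\rho>1$, and unique continuation gives $u=0$ on $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Finite}]
Expand $u$ in eigenfunctions of $S_t$. The quantities $|u|_1^2$, $\|u\|^2_{H^1}$ and $\delta^2$ all split as sums over the modes, so it suffices to treat one mode, with eigenvalue $\mu$. If $\mu\ge2\Lambda+1$, then taking $v$ proportional to $u$ gives $\|u\|_{H^1}\le2\delta$. Otherwise the norms are uniformly equivalent to those on $Z$. It remains to prove the inequality on $Z$ for $\lambda$ in a compact subset of $\R$.

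If it fails, there are $u_n\in V_Z$ and $\lambda_n\to\lambda$ such that $\|u_n\|_{H^1}=1$, $|u_n|_1^2\ge\epsilon$ and $\delta_n\to0$. Every weak limit of $u_n$ vanishes by Lemma \ref{NoEigen}, so $u_n\to0$ in $L^2(Z_3)$. Now take $v=\chi u_n$, where $\chi(\rho)\ge0$ equals $1$ on $Z_2$ and vanishes outside $Z_3$. This shows that $\nabla u_n\to0$ in $L^2(Z_2)$, a contradiction.
\end{proof}

\subsection{The estimate at low frequency}

\begin{proof}[Proof of Lemma \ref{Low}]
We first work on $Z$. Let $s>0$ and $|u|_s\le1$, and let $z\in V_Z$ solve \eqref{Dual} with $s$ in place of $h$. We claim that
\begin{equation}\label{Mode}
\|z\|\le\frac C{s\log(2+1/s)} .
\end{equation}
Taking $v=z$ gives $\|\nabla z\|^2+s^2\|z\|^2\le1$, so we may assume that $s\le1/4$. For $\rho>2$ the equation is homogeneous, and hence
\begin{equation}\label{Tail}
z=\sum_jz_j\,k_{\nu_j}(\rho)\,\phi_j,\qquad k_\nu(\rho)=\Big(\frac\rho2\Big)^{1-d/2}\frac{K_\nu(s\rho)}{K_\nu(2s)} .
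\end{equation}
Here $K_\nu$ is the modified Bessel function, and the $z_j$ are the Fourier coefficients of $z$ on $\{\rho=2\}$.

We next show that $\|z\|_{L^2(Z_2)}\le C$. Suppose instead that this norm tends to infinity along a sequence. Divide $z$ by this norm. Since $\|\nabla z\|\le1$, a subsequence converges in $H^1(Z_2)$ to a locally constant function $c$ of unit norm that satisfies the boundary conditions. For $1<\rho<2$ it equals a locally constant function $c_Y\in V_Y$. We have $c_Y\ne0$, because each component of $Z_2$ meets this region. Extend $c$ to $\rho>2$ by $k(\rho)c_Y$, where $k=k_{d/2-1}$. Using this extension as a test function and applying \eqref{Tail}, we find that
\[
s^2\int_{Z_2}zc+\big(z|_{\rho=2},c_Y\big)_{L^2(Y)}\int_2^\infty(k'^2+s^2k^2)\rho^{d-1}d\rho=\langle u,c\rangle_s\le s .
\]
The first term is eventually positive. The last integral on the left is at least $\int_2^\infty2s|kk'|\,d\rho\ge s$, and the factor in front of it tends to $+\infty$. This is a contradiction.

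Thus $z$ is bounded in $H^1(Z_2)$, and $\sum z_j^2\le C$. By the maximum principle, $K_\nu(s\rho)/K_\nu(2s)\le K_0(s\rho)/K_0(2s)$ for $\rho\ge2$. Since $K_0(2s)$ is comparable to $|\log s|$,
\[
\int_{\rho>2}z^2\le\frac C{s^2K_0(2s)^2}\int_0^\infty K_0(x)^2\,x\,dx\le\frac C{s^2\log^2s} .
\]
This proves \eqref{Mode}.

On $\widehat Z$, expand in eigenfunctions of $S_t$. The mode with eigenvalue $\mu$ is governed by \eqref{Mode} with $s^2=h^2+\mu$. The function $s\log(2+1/s)$ is increasing, so summing over the modes gives $\|z\|\le C/(h|\log h|)$.

Finally, let $\omega=\min\{\max\{\rho,2\},R\}$ with $R>2$, and take $v=\omega^2z$ in \eqref{Dual}. Since $\langle u,z\rangle_h\le1$, we get $\|\omega\nabla z\|^2\le4+2\|z\|\,\|\omega\nabla z\|$. Hence $\|\omega\nabla z\|\le2+2\|z\|$. Let $R\to\infty$.
\end{proof}

\section{Limits for eigenbranches}\label{Limits}

The following theorem contains Theorem \ref{Main}.

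\begin{thm}\label{Limit}
For every degeneration as in \S\ref{Problem}, each eigenbranch $E_t$ converges to an eigenvalue $E_0$ of $q_0$. An eigenvalue of multiplicity $m$ is the limit of exactly $m$ branches. There are constants $C,h_*>0$, independent of the branch, such that
\[
|E_t-E_0|\le\frac{C\,(1+E_t)}{|\log h(t)|}\qquad\text{whenever}\quad h(t)=t\sqrt{1+E_t}\le h_* .
\]
\end{thm}

\begin{proof}
Since $t\le h$, Corollary \ref{Local} and Theorem \ref{NonCon}(a) give
\begin{equation}\label{Key}
|t\,\partial_t\log(1+E)|\le C/\log^2h\qquad\text{if }h\le1/2 .
\end{equation}
Choose $h_*\le1/2$ so that the right side is at most $1$ for $h\le h_*$. At such points,
\begin{equation}\label{Speed}
t\,\partial_t\log h=1+\tfrac12\,t\,\partial_t\log(1+E)\ge\tfrac12 .
\end{equation}
Fix a branch. By Corollary \ref{APriori}, $h$ is bounded along it. Theorem \ref{NonCon}(b) and Corollary \ref{Local} then show that, for small $t$, inequality \eqref{Speed} also holds at the points where $h\ge h_*$. It therefore holds for all small $t$, and so $h\to0$.

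Suppose now that $h(t)\le h_*$. By \eqref{Speed}, $h$ is increasing on $(0,t]$, and $dt/t\le2\,dh/h$ there. By \eqref{Key}, the total variation of $\log(1+E)$ on $(0,t]$ is at most
\[
2C\int_0^{h(t)}\frac{dh}{h\log^2h}=\frac{2C}{|\log h(t)|}.
\]
This proves the convergence and the estimate. By Proposition \ref{Compact}, the limit $E_0$ is an eigenvalue.

Finally, take a compact interval whose only eigenvalue of $q_0$ is an interior point of multiplicity $m$. For small $t$, the interval contains exactly $m$ eigenvalues of $q_t$, and its endpoints are not eigenvalues. The corresponding $m$ branches cannot leave it, and no other branch can enter.
\end{proof}

\begin{remk}
The order $1/|\log t|$ is attained by the first Dirichlet eigenvalue of a planar domain with a circular hole \cite{Oza}. The time that a branch needs to reach the region $h\le h_*$ comes from a compactness argument, and we have no effective bound for it.
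\end{remk}

\section{Eigenbranches near $t=0$}\label{AtZero}

Here we prove Theorem \ref{Endpoint}. Let $E_0$ be an eigenvalue of $\Omega$ of multiplicity $m$. Put
\[
\tau=t^2\log t,\qquad\sigma=1/\log t,\qquad\zeta=(t,\tau,\sigma).
\]
Replacing $t$ by a constant multiple does not change the class of convergent power series in $\zeta$. After dilating $\Omega$, we may therefore assume that $\overline\B\subset\Omega$ and $E_0<1/10$. Below, \emph{holomorphic} means holomorphic near $(E,\zeta)=(E_0,0)$, with $t$, $\tau$ and $\sigma$ treated as independent variables.

\subsection{Solving the equation on the neck}
Let $\alpha=d/2-1$ and $D=r\partial_r$. The $\phi_j$ are now spherical harmonics, with $\phi_0$ constant, and $\nu_j=\alpha+\deg\phi_j$. If $u$ solves the eigenvalue equation on the neck, then the coefficient of $\phi_j$ in $r^\alpha u$ solves $D^2v=(\nu^2-Er^2)v$ with $\nu=\nu_j$. Appendix \ref{Bessel} provides the solutions
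\begin{equation}\label{FG}
F=r^\nu f_\nu(Er^2),\qquad G=r^{-\nu}g_\nu(Er^2)+c_\nu E^\nu F\log r .
\end{equation}
Their Wronskian $W=G\,DF-F\,DG$ equals $2\nu$ if $\nu>0$, and $-1$ if $\nu=0$.

Given $x\in V_\core$ and $y\in V_\ext$, let $u$ equal $t^{-\alpha}x(\cdot/t)$ on the core and $y$ on the exterior, and let it solve the equation on the neck. This determines $u$, since $E$ lies below the Dirichlet spectrum of $\B$. Let $x_j$ and $y_j$ be the Fourier coefficients of the traces of $x$ and $y$ on $\partial\B$. Integration by parts shows that $Q(x,y)=(q_t-EN_t)(u)$ is given by
\begin{equation*}
\begin{split}
Q(x,y)={}&\int_{Z_1}(|\nabla x|^2-t^2Ex^2)+\int_{M_\ext}(|\nabla y|^2-Ey^2)\\
&+\sum_j\big((p_j+\alpha)x_j^2-2b_jx_jy_j+(n_j-\alpha)y_j^2\big).
\end{split}
\end{equation*}
Here, with $J=F(1)G(t)-G(1)F(t)$,
\[
p_j=\frac{G(1)DF(t)-F(1)DG(t)}J,\quad b_j=\frac WJ,\quad n_j=\frac{DF(1)G(t)-DG(1)F(t)}J .
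\]
The kernel of the polarization of $Q$ is isomorphic to the $E$-eigenspace of $q_t$.

If $\nu>0$, multiply the numerators and the denominator by $t^\nu$. Logarithms occur only for integral $\nu$, and then only through $t^{2\nu}\log t=t^{2\nu-2}\tau$. By Lemma \ref{Series}, $t^\nu J=f_\nu(E)+O(|\zeta|)$ uniformly in $\nu$, and $|f_\nu(E)|\ge8/9$. It follows that $p_j$, $n_j$ and $t^{-\nu}b_j$ are holomorphic and $O(1+\nu)$ on a neighborhood that does not depend on $j$.

If $\nu=0$, which occurs only for $d=2$ and $j=0$, multiply by $\sigma$ instead. The functions $\sigma G(t)$ and $DG(t)$ are holomorphic and equal $1$ at $\zeta=0$. Hence $n_0$, $p_0/\sigma$ and $b_0/\sigma$ are holomorphic, and $p_0/\sigma=-1$ at $\zeta=0$.

In all cases,
\begin{equation}\label{Origin}
p_j=\nu_j,\qquad b_j=0,\qquad n_j=DF(1)/F(1)\qquad\text{at }\zeta=0 .
\end{equation}
The traces of $x$ and $y$ lie in $H^{1/2}(\partial\B)$. Thus $Q$ is a holomorphic family of bounded forms, with one exception: for odd $d$, the off-diagonal block is $t^{1/2}$ times a holomorphic family. For odd $d$, the variables $\tau$ and $\sigma$ do not appear.

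\subsection{Reduction to a matrix}

\begin{prop}\label{Matrix}
There is a holomorphic $m\times m$ matrix $T(E,\zeta)$ such that
\[
T(E,0)=(E_0-E)I+O(|E-E_0|^2).
\]
For small $t>0$ and real $E$, the matrix $T(E,\zeta(t))$ is real and symmetric, and its nullity is the multiplicity of $E$ as an eigenvalue of $q_t$. If $d$ is odd, then $T$ depends only on $E$ and $t$.
\end{prop}

\begin{proof}
We first eliminate $x$, using the equations obtained by pairing $(x,y)$ with $(x',0)$ for $x'\in V_\core$. At $\zeta=0$, the core block of $Q$ is
\[
\int_{Z_1}|\nabla x|^2+\sum_j(\nu_j+\alpha)x_j^2 .
\]
Since $Z_1$ is connected, this form is coercive unless $d=2$ and $1\in V_\core$. When it is coercive, we solve for $x$ in terms of $y$ and obtain a holomorphic Schur complement $Q'$ on $V_\ext$. For odd $d$, the two factors $t^{1/2}$ combine to give $t$.

If $d=2$ and $1\in V_\core$, then the core block is coercive on $\{x_0=0\}$, and its kernel consists of the constants. Divide the equation for $x'=1$ by $\sigma$. It becomes
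\[
-\tau E\int_{Z_1}x+\sqrt{2\pi}\Big(\frac{p_0}\sigma\,x_0-\frac{b_0}\sigma\,y_0\Big)=0 .
\]
This equation is holomorphic, and at $\zeta=0$ it determines $x_0$. So $x$ is again a holomorphic function of the parameters, linear in $y$, and $Q'$ is again holomorphic.

By \eqref{Origin}, at $\zeta=0$ we have $Q'(y)=(q_0-EN_0)(\tilde y)$, where $\tilde y$ extends $y$ by solving the equation in $\B$. This form is the sum of a coercive form and a compact one. Its kernel at $E_0$ is the eigenspace of $\Omega$. Its derivative in $E$ is $-N_0(\tilde y)$, because $\partial_E\tilde y\in H^1_0(\B)$. Let $T$ be the Schur complement of $Q'$ onto this kernel, written in an $N_0$-orthonormal basis. For $\zeta=\zeta(t)$, both reductions are Schur complements of real symmetric forms, so they preserve symmetry and nullity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Endpoint}]
By Weierstrass preparation, $\det T$ is a unit times a monic polynomial $P(E,\zeta)$ of degree $m$ in $E$. The order of vanishing of $\det T$ in $E$ is at least the nullity of $T$. Hence the $m$ branches given by Theorem \ref{Limit} are exactly the roots of $P(\cdot,\zeta(t))$.

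To prove (a), note that if $\Phi$ is holomorphic, then $\Phi(\zeta(t))$ either vanishes for all small $t$ or vanishes for no small $t$. Indeed, substituting $\tau=t^2/\sigma$ gives a series $\sum_nt^n\Phi_n(\sigma)$ with each $\Phi_n$ meromorphic at $0$. The remainder after the $n^{\rm th}$ term is $O((t|\log t|)^{n+1})$, so the first nonzero term dominates.

The number of distinct roots of $P$ is the rank of the $m\times m$ Hankel matrix of the power sums of its roots. The minors of this matrix are holomorphic, so this number is constant for small $t$. It would drop at a crossing of two distinct branches. Thus there are no such crossings for small $t$, and (a) follows.

To prove (b), let $d$ be odd. By analytic continuation from $t>0$, the matrix $T(E,t)$ is real and symmetric for real $E$ and small $t$ of either sign. Suppose that $t$ is real, and that $T(E,t)v=0$ for a complex $E$ and a unit vector $v$. Since $\partial_ET$ is close to $-I$,
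\[
0=\operatorname{Im}\big\langle(T(E,t)-T(\operatorname{Re}E,t))v,v\big\rangle=(-1+o(1))\operatorname{Im}E .
\]
So all roots of $P$ are real for both signs of $t$. As in Rellich's theorem \cite[\S II.6]{Kato}, their Puiseux series contain only integer powers of $t$. Each branch agrees with one of these analytic roots for small $t>0$.
\end{proof}

\begin{remk}\label{Even}
Let $d$ be even, and let $E_t$ be the first Dirichlet eigenvalue of the shell $\{t<r<1\}$. It satisfies $J=0$ with $\nu=\alpha$. Here $c_\nu\ne0$, and $f_\nu(E_t)\ne0$ for small $t>0$. If $E_t$ were analytic at $0$, then the equation $J=0$ would make $\log t$ meromorphic at $0$. So (b) fails.
\end{remk}

\section{Generic simplicity for polygons and translation surfaces}\label{Simplicity}

Two distinct branches meet only countably often. Hence, if no two members of the system of branches coincide, then $q_t$ has simple spectrum for all but countably many $t$. The next lemma is the argument of \cite{HJ09}.

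\begin{lem}\label{Spread}
Consider a connected component of a stratum of translation surfaces, or of a space of polygons with prescribed conditions on the edges. If one member has simple spectrum, then almost every member does.
\end{lem}

\begin{proof}
Cover the component by convex charts, in period or vertex coordinates, on each of which one triangulation persists. Piecewise affine maps make the forms real-analytic on each chart. On a ray issuing from a point with simple spectrum, all but countably many points have simple spectrum. By Fubini's theorem, so does almost every point of the chart. The conclusion passes from a chart to each chart that overlaps it.
\end{proof}

\subsection{Polygons with holes}

\begin{proof}[Proof of Theorem \ref{Polygons}]
By \cite[Theorem 1.3]{HJ10}, some simply connected $n_0$-gon has simple spectrum for the prescribed outer conditions. Insert a hole $tK$, where $K$ is an $n_1$-gon carrying its prescribed conditions. By Theorem \ref{Limit}, the branches have pairwise distinct limits, so the spectrum is simple for some $t$. Insert the remaining holes one at a time in the same way. With vertices labeled counterclockwise, the space of such polygons is connected \cite[\S7.3]{HJ10}. Lemma \ref{Spread} completes the proof.
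\end{proof}

\subsection{Translation surfaces}
The Laplacian of a translation surface is the operator associated with the Dirichlet integral on $H^1$.

Let $\T$ be a flat torus, and let $K=[-\frac12,\frac12]\times\{0\}$. Let $\iota$ be an interval exchange of $[-\frac12,\frac12]$ other than the identity. Define $X_t$ by cutting $\T$ along $tK$ and gluing the point $tx$ on the upper side to the point $t\,\iota(x)$ on the lower side. This is a degeneration as in \S\ref{Problem}, with
\[
V_\core=\{u\in H^1(\B\setminus K):\ u^+=u^-\circ\iota\},
\]
where $u^\pm$ are the traces on the two sides.

The eigenfunctions of $\T$ are $\cos\langle\xi,\cdot\rangle$ and $\sin\langle\xi,\cdot\rangle$, where $\xi=(\xi_1,\xi_2)$ ranges over a lattice. Call $\T$ \emph{generic} if each nonzero $\xi$ has $\xi_1\neq0$, and if $|\xi|=|\xi'|$ implies $\xi'=\pm\xi$. Almost every torus is generic. Its nonzero eigenvalues are all double, so we must show that they split.

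\begin{prop}\label{Split}
If $\T$ is generic, then $X_t$ has simple spectrum for all but countably many small $t$.
\end{prop}

\begin{proof}
Suppose that two branches coincide. By Theorem \ref{Limit}, they converge to a double eigenvalue $E_0=|\xi|^2>0$. Let $\phi$ be either $\cos\langle\xi,\cdot\rangle$ or $\sin\langle\xi,\cdot\rangle$. By Proposition \ref{Compact}, there are eigenfunctions $\psi$ of $X_t$ with eigenvalue $E_t$ such that $e=\psi-\phi$ is orthogonal to the $E_0$-eigenspace of $\T$ and $\|e\|\to0$.

On $H^1(\T\setminus tK)$, put $\mathfrak b(u,v)=(\nabla u,\nabla v)-E_0(u,v)$. The trace and Poincar\'e inequalities on $\B\setminus K$ give, for each $u$, a constant $c_u$ such that
\begin{equation}\label{Trace}
\int_{-1/2}^{1/2}|u^\pm(tx)-c_u|\,dx\le C\|\nabla u\|_{L^2(r<2t)} .
\end{equation}
Suppose that $u^+-u^-$ has integral zero on $tK$. This holds for $\psi$ and $e$, because $\iota$ preserves length. Green's formula and \eqref{Trace} give
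\begin{equation}\label{Green}
|\mathfrak b(\phi,u)|=\Big|\int_{tK}(\partial_2\phi-\partial_2\phi(0))(u^+-u^-)\Big|\le Ct^2\|\nabla u\|_{L^2(r<2t)} .
\end{equation}

First take $\phi$ to be the cosine. Let $\tilde\phi=\phi+\chi(\cdot/t)(1-\phi)$, where $\chi=1$ on $\B$ and $\chi$ is supported in $2\B$. Then $\tilde\phi\in V_t$ and $\|\tilde\phi-\phi\|_{H^1}=O(t^2)$. By \eqref{Green} and Theorem \ref{NonCon}(a),
\[
|(E_t-E_0)(\tilde\phi,\psi)|=|\mathfrak b(\tilde\phi,\psi)|\le Ct^2\|\psi\|_{H^1(r<2t)}=o(t^2).
\]
Hence $E_t-E_0=o(t^2)$.

Now take $\phi$ to be the sine. The gluing condition for $\psi$ gives
\[
e^+(tx)-e^-(t\,\iota(x))=t\,\xi_1(\iota(x)-x)+O(t^3).
\]
Since $\xi_1\ne0$ and $\iota$ is not the identity, \eqref{Trace} implies that $\|\nabla e\|\ge ct$ for some $c>0$.

Apply Proposition \ref{Compact}, with the Neumann condition on the slit, to $e/\|e\|_{H^1}$. If $v$ is smooth and vanishes near the origin, then
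\[
\mathfrak b(e,v)=(E_t-E_0)(\psi,v)=o(\|e\|_{H^1}).
\]
So every limit lies in the $E_0$-eigenspace of $\T$. It is also orthogonal to that space, and therefore vanishes. Thus $\|e\|=o(\|\nabla e\|)$. Using $\mathfrak b(\phi,\phi)=0$ and \eqref{Green}, we obtain for small $t$
\[
(E_t-E_0)\|\psi\|^2=\mathfrak b(e,e)+2\mathfrak b(\phi,e)\ge\tfrac12\|\nabla e\|^2-Ct^2\|\nabla e\|\ge\tfrac14c^2t^2 .
\]
This contradicts $E_t-E_0=o(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Translation}]
Each connected component of each stratum contains a surface whose horizontal foliation consists of a single cylinder \cite{KZ,Zor}. Every horizontal saddle connection of this surface appears once on the top of the cylinder and once on the bottom. Identify the top and the bottom by the translation that matches the two copies of one saddle connection. The result is a flat torus in which the other saddle connections fill one horizontal segment.

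The original surface is recovered by cutting along this segment and regluing by an interval exchange $\iota$. Since the genus is at least two, $\iota$ is not the identity. Shrink the segment, and then deform the torus to a generic one. Neither operation leaves the component. By Proposition \ref{Split}, the component contains a surface with simple spectrum, and Lemma \ref{Spread} applies.
\end{proof}

\appendix
\section{Bessel series}\label{Bessel}

We need the classical Frobenius solutions, with bounds that are uniform in the order.

\begin{lem}\label{Series}
Let $2\nu$ be a nonnegative integer. The equation $D^2v=(\nu^2-Er^2)v$ has solutions of the form \eqref{FG} in which $c_\nu$ and all Taylor coefficients of $f_\nu$ and $g_\nu$ have modulus at most $1$. We have $f_\nu(0)=1$, and $g_\nu(0)=1$ if $\nu>0$. For $\nu=0$, we have $g_0(0)=0$ and $c_0=1$. Finally, $c_\nu\ne0$ if and only if $\nu$ is an integer.
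\end{lem}

\begin{proof}
Denote the Taylor coefficients by $f^{(k)}$ and $g^{(k)}$. The equation is equivalent to the following relations for $k\ge1$:
\begin{align*}
4k(k+\nu)f^{(k)}&=-f^{(k-1)},\\
4k(k-\nu)g^{(k)}&=-g^{(k-1)}-2c_\nu(2k-\nu)f^{(k-\nu)} .
\end{align*}
The last term is absent if $k<\nu$ or if $\nu$ is not an integer. The first relation gives $|f^{(k)}|\le1/4$ for $k\ge1$. When the last term is absent, $|4k(k-\nu)|\ge2$, so $|g^{(k)}|\le1$ by induction. If $\nu$ is a positive integer, the relation for $k=\nu$ gives $c_\nu=-g^{(\nu-1)}/(2\nu)\ne0$, and we set $g^{(\nu)}=0$. For integral $\nu$ and $k>\nu$, induction gives $|g^{(k)}|\le(1+k)/(4k)\le1$.
\end{proof}

\begin{thebibliography}{LdC21}

\bibitem[ALM]{ALM} L. Abatangelo, C. L\'ena and P. Musolino, \emph{Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains}, J. Funct. Anal. 283 (2022), 109718; corrigendum, arXiv:2606.03996.

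\bibitem[EMZ]{EMZ} A. Eskin, H. Masur and A. Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. IH\'ES 97 (2003), 61--179.

\bibitem[FLO]{FLO} V. Felli, L. Liverani and R. Ognibene, \emph{Quantitative spectral stability for the Neumann Laplacian in domains with small holes}, arXiv:2311.05999.

\bibitem[Hil]{Hil} L. Hillairet, \emph{Eigenvalue variations and semiclassical concentration}, arXiv:0912.1027.

\bibitem[HJ09]{HJ09} L. Hillairet and C. Judge, \emph{Generic spectral simplicity of polygons}, Proc. Amer. Math. Soc. 137 (2009), 2139--2145.

\bibitem[HJ10]{HJ10} L. Hillairet and C. Judge, \emph{The eigenvalues of the Laplacian on domains with small slits}, Trans. Amer. Math. Soc. 362 (2010), 6231--6259. Numbering follows arXiv:0802.2597.

\bibitem[Jud]{Jud} C. Judge, \emph{Tracking eigenvalues to the frontier of moduli space II: limits for eigenvalue branches}, Geom. Funct. Anal. 12 (2002), 93--120.

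\bibitem[Kato]{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem[LdC12]{LdC12} M. Lanza de Cristoforis, \emph{Simple Neumann eigenvalues for the Laplace operator in a domain with a small hole. A functional analytic approach}, Rev. Mat. Complut. 25 (2012), 369--412.

\bibitem[LdC21]{LdC21} M. Lanza de Cristoforis, \emph{Multiple eigenvalues for the Steklov problem in a domain with a small hole. A functional analytic approach}, Asymptot. Anal., doi:10.3233/ASY-201605.

\bibitem[Oza]{Oza} S. Ozawa, \emph{Singular variation of domains and eigenvalues of the Laplacian}, Duke Math. J. 48 (1981), 767--778.

\bibitem[RT]{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

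\bibitem[Rel]{Rel} F. Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem[She]{She} D. Sher, \emph{Conic degeneration and the determinant of the Laplacian}, arXiv:1208.1809.

\bibitem[Wol]{Wol} S. Wolpert, \emph{Spectral limits for hyperbolic surfaces, II}, Invent. Math. 108 (1992), 91--129.

\bibitem[Zor]{Zor} A. Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. 2 (2008), 139--185.

\end{thebibliography}

\end{document}
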